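\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CL}{\textup{CL}}
\newcommand{\csym}{\textup{C}\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fTR}{\overline{\operatorname{TR}}}
\newcommand{\lTR}{\widetilde{\operatorname{TR}}}
\newcommand{\DF}{\operatorname{DF}}
\newcommand{\SF}{\operatorname{SF}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Divisor flows and smoothing perturbations}
\author{Claude}
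\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L80; Secondary 58J30, 58J40}

\begin{abstract}
Lesch, Moscovici and Pflaum defined higher divisor flows for
pseudodifferential operators depending on $p$ parameters. They proved
that these flows implement the Bott isomorphism in relative $K$-theory,
compatibly with suspension, and that they recover the spectral flow. We
give short proofs of both theorems for all $p\ge1$. A smoothing
perturbation turns an elliptic path into a path of invertibles or
idempotents, and the divisor flow becomes a sum of ordinary Chern
numbers. The argument needs no secondary transgression formula, no
cyclic theory of crossed products, and no spectral $\eta$-function.
\end{abstract}

\maketitle

\section*{Introduction}

The winding number of a loop of invertible matrices is the integral of a
trace. For pseudodifferential operators with a parameter, neither the
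trace nor the integral converges in general. \textsc{Melrose} \cite{Mel}
regularized both and obtained an $\eta$-invariant whose variation depends
only on symbols. Subtracting the integrated variation from the increment
of this invariant along an elliptic path, he arrived at an integer, the
\emph{divisor flow}. \textsc{Lesch--Pflaum} \cite{LP} extended the trace
to any number $p$ of parameters, and the $\eta$-invariant to odd $p$.

\textsc{Lesch--Moscovici--Pflaum} \cite{LMP} then defined divisor flows
$\DF_p$ for all $p\ge1$ by a pairing in relative cyclic cohomology.
Their first main result \cite[Theorem 2.12]{LMP} says that $\DF_p$ is the
Bott isomorphism from the $K$-theory of operators relative to symbols
onto $\Z$, and that it is compatible with suspension. Their second
\cite[Theorems 3.1 and 3.4]{LMP} identifies the spectral flow of a path
of differential operators with the divisor flow of its Clifford
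suspension. In the present paper we reprove these results, as Theorems
\ref{thm:bott} and \ref{thm:sf}. Integrality, homotopy invariance and
additivity under products in arbitrary order
\cite[Theorems 2.4, 2.6 and Proposition 2.11]{LMP} are obtained on the
way, in Theorem \ref{thm:int}.

In \cite{LMP}, homotopy invariance comes first and is derived from
secondary transgression formulas. Additivity is proved next, by a
reduction in three steps to matrix symbols, and integrality follows from
it. Compatibility with suspension is taken from the work of
\textsc{Elliott--Natsume--Nest} \cite{ENN} on crossed products. The
spectral flow is reached by comparing the parametric $\eta$-invariant
with the spectral one, which involves the meromorphic continuation of
the $\eta$-function and its regularity at zero.

We begin with integrality instead. Perturb the given path by smoothing
operators so that it consists of invertibles (for odd $p$) or idempotents
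(for even $p$), allowing finitely many jumps. The variation formula shows
that the divisor flow is the sum of the jumps of $\eta$. Each jump is an
absolutely convergent Chern integral, hence an integer, and homotopy
invariance follows by continuity. For a Clifford suspension the
perturbations can be made from spectral projections. The jumps then count
eigenvalues, and their sum is, term by term, the definition of the
spectral flow.

Several ingredients are known. The variation formula is due to
\cite{Mel,LP} for odd $p$ and to \cite{LMP} for even $p$; we include its
short proof. For $p=1$, invertible smoothing perturbations go back to
\cite{Mel} and were developed by \textsc{Melrose--Rochon}
\cite{MR1,MR2}. In particular, \eqref{eq:mult} below is for $p=1$ a form
of \cite[Proposition 8.1]{MR1}, and rotations are used to study
multiplicativity in \cite{MR2}. Path lifting, in the $K$-theoretic part
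of the argument, and reduction by spectral projections both occur in
\cite{LMP}. The perturbations of Section \ref{sec:sf} are modelled on the
spectral sections of \textsc{Melrose--Piazza} \cite{MP} and on the
description of spectral flow by \textsc{Phillips} \cite{Phi} and
\textsc{Dai--Zhang} \cite{DZ}. The matrix homotopies and Chern integrals
we use are classical. Our contribution is to arrange these into a direct
proof for all $p$ and all orders.

From \cite{LMP} we take only definitions. The external inputs are the
basic calculus with parameter, the existence of the regularized trace,
and ordinary topological $K$-theory, including Bott periodicity. We do
not revisit the theory of general relative cycles in \cite{LMP}, nor the
comparison of the two $\eta$-invariants. Neither is needed here.

\tableofcontents

\section{Eta invariants and divisor flows}

\subsection{Operators with parameter and the regularized trace}

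Fix a nonempty closed Riemannian manifold $M$ and a nonzero hermitian
vector bundle $E$ over $M$. For $m\in\Z$ let $\CL^m_p=\CL^m(M,E;\R^p)$ be
the space of classical pseudodifferential operators of order $m$ with
parameter $\mu\in\R^p$, as in \cite{LP}. It carries its usual Fr\'echet
topology, which controls the homogeneous components of the symbol as well
as the remainders. The algebra $\CL^\infty_p=\bigcup_m\CL^m_p$ contains
the smoothing ideal
\[
  J_p=\CL^{-\infty}_p=\cS\bigl(\R^p,\CL^{-\infty}(M,E)\bigr).
\]
The \emph{symbol} of an operator is its image under the quotient map
$\sigma:\CL^m_p\to\csym^m_p=\CL^m_p/J_p$. Elements of all these spaces
are allowed to be square matrices, whose size we suppress. A path in
$\CL^\infty_p$ is smooth if it is smooth in some $\CL^m_p$.

We use the following standard facts; see \cite[\S9]{Shu},
\cite[Section 3]{Les} and \cite{Mor} for the first two, and
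\cite[Sections 4 and 5]{LP} for the third.
\begin{enumerate}
\item[(A)] An element of $\CL^m_p$ which is elliptic with parameter has a
parametrix in $\CL^{-m}_p$. If it is invertible for each $\mu$, its
inverse lies in $\CL^{-m}_p$. The invertible elements of $\CL^0_p$ form
an open set, on which inversion is smooth.
\item[(B)] $J_p$ is dense and closed under holomorphic functional
calculus in $C_0(\R^p,\mathcal K)$, where $\mathcal K$ denotes the
compact operators. The two algebras therefore have the same $K$-theory.
\item[(C)] Given $A\in\CL^m_p$, subtract a Taylor polynomial at $\mu=0$
so that the remainder is of trace class, and integrate its trace over
$|\mu|\le R$. The result has an asymptotic expansion as $R\to\infty$. Its
constant term is a trace on $\CL^\infty_p$, continuous on each $\CL^m_p$,
and equal to $\int_{\R^p}\tr A(\mu)\,d\mu$ on $J_p$.
\end{enumerate}

Applied to the coefficient of $d\mu_1\wedge\dots\wedge d\mu_p$, the
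functional in (C) gives a graded trace $\fTR$ on differential forms with
coefficients in $\CL^\infty_p$. Put $\lTR=\fTR\circ d$. By Stokes'
theorem $\lTR$ vanishes on forms with coefficients in $J_p$, so it
depends only on symbols.

\subsection{The divisor flow as a sum of jumps}

The following terminology lets us treat both parities together. Let
$p\ge1$.

If $p$ is odd, \emph{elliptic} means elliptic with parameter, of some
fixed order $m\in\Z$, and \emph{regular} means elliptic and invertible.
An invertible $G\in\CL^0_p$ acts by $G\cdot x=Gx$.

If $p$ is even, we call $x\in\CL^0_p$ \emph{elliptic} if $\sigma(x)$ is
idempotent, and \emph{regular} if $x$ is idempotent. The action is
$G\cdot x=GxG^{-1}$.

An \emph{admissible path} is a continuous path $(x_s)_{0\le s\le1}$ of
elliptic elements with regular endpoints. Homotopies are taken through
admissible paths. A \emph{regular lift} of a path $x$ is a continuous
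path $y$ of regular elements with $\sigma(y_s)=\sigma(x_s)$.

For $p=2k+1$ put $\omega=x^{-1}dx$ and
\begin{gather*}
  C_p=\frac{k!}{(-2\pi i)^{k+1}\,p!},\qquad
  \Theta(x)=C_p\,\omega^p,\\
  \alpha(x,\dot x)=p\,C_p\,\lTR\bigl(x^{-1}\dot x\,\omega^{p-1}\bigr).
\end{gather*}
For $p=2k$ put $F=2x-I$ and
\begin{gather*}
  C_p=\frac{-1}{2^{p+1}(2\pi i)^k\,k!},\qquad
  \Theta(x)=C_p\,F(dF)^p,\\
  \alpha(x,\dot x)=p\,C_p\,\lTR\bigl(F\dot F(dF)^{p-1}\bigr).
\end{gather*}
For regular $x$ define $\eta(x)=\fTR\,\Theta(x)$. This function is
additive under direct sums, and it is continuous by (A) and (C). The
quantity $\alpha$ is computed from symbols, so it makes sense along every
smooth elliptic path.

\begin{definition}
The \emph{divisor flow} of a piecewise smooth admissible path is
\begin{equation}\label{eq:df}
  \DF_p(x)=\eta(x_1)-\eta(x_0)-\int_0^1\alpha(x_s,\dot x_s)\,ds .
\end{equation}
\end{definition}

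This is the divisor flow of \cite[Sections 1.5, 1.6 and 2.3]{LMP}, with
the same normalization. It is the explicit form of the pairing between
the Chern character of the path and the relative cyclic cocycle with
components
\begin{equation}\label{eq:char}
  \frac1{p!}\,\fTR(a_0\,da_1\cdots da_p),\qquad
  \frac1{(p-1)!}\,\lTR(b_0\,db_1\cdots db_{p-1}).
\end{equation}

\begin{lemma}\label{lem:var}
Along a smooth path of regular elements,
$\frac{d}{ds}\eta(x_s)=\alpha(x_s,\dot x_s)$. For odd $p$ this holds
whenever $x_s$ and $x_s^{-1}$ are smooth paths in $\CL^\infty_p$. In
particular, if two such paths $x,y$ have the same symbols, then
$\eta(x_s)-\eta(y_s)$ is constant.
\end{lemma}

\begin{proof}
Let $p$ be odd and $v=x^{-1}\dot x$. Then
$\dot\omega=dv+\omega v-v\omega$, and $d\omega=-\omega^2$ gives
$d(\omega^{p-1})=0$. By the trace property,
\[
  \tfrac{d}{ds}\fTR(\omega^p)=p\,\fTR(\dot\omega\,\omega^{p-1})
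  =p\,\fTR(dv\,\omega^{p-1})=p\,\lTR(v\,\omega^{p-1}).
\]

Let $p$ be even. Since $F^2=I$, both $\dot F$ and $dF$ anticommute with
$F$. So does $\dot F(dF)^p$, which therefore has trace zero. By
anticommutation and the trace property, the other $p$ terms in the
derivative of $F(dF)^p$ all have the same trace. Thus
\[
  \tfrac{d}{ds}\fTR\bigl(F(dF)^p\bigr)
  =p\,\fTR\bigl(F\,d\dot F\,(dF)^{p-1}\bigr)
  =p\,\lTR\bigl(F\dot F(dF)^{p-1}\bigr),
\]
where the last step uses $\fTR(\dot F(dF)^p)=0$ again.
\end{proof}

Now let $x$ be a piecewise smooth admissible path and let
$0=s_0<\dots<s_r=1$. Suppose that $y^j$ is a piecewise smooth regular
lift of $x$ over $[s_{j-1},s_j]$, and set $y^0_0=x_0$, $y^{r+1}_1=x_1$.
By Lemma \ref{lem:var}, the integral of $\alpha$ over this interval is
$\eta(y^j_{s_j})-\eta(y^j_{s_{j-1}})$. Substituting in \eqref{eq:df}
gives the \emph{jump formula}
\begin{equation}\label{eq:jump}
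  \DF_p(x)=\sum_{j=0}^{r}
  \bigl(\eta(y^{j+1}_{s_j})-\eta(y^{j}_{s_j})\bigr).
\end{equation}

\subsection{Lifting elliptic paths}

\begin{lemma}\label{lem:lift}
For each admissible path $x$ there is a continuous path $G_s$ of
invertibles in $\CL^0_p$, with $G_0=I$, such that $G_s\cdot x_0$ is a
regular lift of $x$. It can be taken piecewise smooth if $x$ is. If $x$
depends continuously on a further parameter, then locally in that
parameter $G$ can be chosen to do so too.
\end{lemma}

\begin{proof}
For elliptic $a$, let $q$ be a parametrix of $a$ if $p$ is odd, and let
$q=2a-I$ if $p$ is even. Put
\[
  u_a(x)=I+(x-a)q\in\CL^0_p .
\]
As $u_a(a)=I$, this is invertible for elliptic $x$ in an open
neighbourhood $U_a$ of $a$. There we have
$\sigma(u_a(x)\cdot a)=\sigma(x)$. For odd $p$ this is immediate. For
even $p$ write $e=\sigma(x)$ and $f=\sigma(a)$. Then
$u=\sigma(u_a(x))=ef+(1-e)(1-f)$, so $uf=eu$.

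Choose a partition and elements $a_j$ such that $x_s\in U_{a_j}$ for
$s_{j-1}\le s\le s_j$. On this interval define inductively
\[
  G_s=u_{a_j}(x_s)\,u_{a_j}(x_{s_{j-1}})^{-1}\,G_{s_{j-1}} .
\]
The same partition and the same $a_j$ serve for all nearby paths.
\end{proof}

\section{Divisor flow and relative $K$-theory}

Indices of $K$-groups are read modulo $2$. For $x,y$ regular with the
same symbol, let $[y,x]$ denote the admissible path $(1-s)y+sx$. We write
\[
  R_\phi=\begin{pmatrix}\cos\phi&-\sin\phi\\ \sin\phi&\cos\phi
  \end{pmatrix}.
\]

\subsection{Chern numbers and Bott suspension}

We recall the usual description of $K_\bullet(J_p)$. The group $K_1(J_p)$
consists of the classes $[g]$ of invertibles $g\in I+J_p$, up to homotopy
and stabilization. The group $K_0(J_p)$ consists of the classes $[e]-[f]$
of pairs of idempotents over $J_p+\C I$ with $e-f\in J_p$, up to homotopy
and addition of pairs $(h,h)$. One may take $f$ to be the scalar part
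$e_0$ of $e$, and homotopies may be taken smooth. By Lemma \ref{lem:var},
\[
  \nu_p[g]=\eta(g)\quad(p\text{ odd}),\qquad
  \nu_p([e]-[f])=\eta(e)-\eta(f)\quad(p\text{ even})
\]
define homomorphisms $\nu_p:K_p(J_p)\to\C$. No regularization is involved
in them. For $p=2k>0$, Stokes' theorem gives
\begin{equation}\label{eq:nu}
  \nu_{p}([e]-[e_0])=\frac{-1}{(2\pi i)^k\,k!}
  \int_{\R^{p}}\tr\bigl((e-e_0)(de)^{p}\bigr).
\end{equation}
We use this formula also for $p=0$, where $J_0=\CL^{-\infty}(M,E)$. Thus
$\nu_0$ is minus the rank, an isomorphism from $K_0(J_0)$ onto $\Z$. The
sign reflects the normalization of \cite{LMP}, in which $\nu_1$ is minus
the winding number.

Identify $J_{p+1}$ with $\cS(\R,J_p)$, placing the new variable $\mu_0$
first. Let $\chi(\mu_0)$ be smooth, equal to $0$ near $-\infty$ and to
$1$ near $+\infty$. The \emph{Bott suspension}
$\beta:K_p(J_p)\to K_{p+1}(J_{p+1})$ is defined as follows. For even $p$,
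\[
  \beta([e]-[e_0])=[z_e\,z_{e_0}^{-1}],\qquad
  z_e=ze+I-e,\quad z=\exp(2\pi i\chi).
\]
For odd $p$, with $\phi=\pi\chi/2$,
\[
  \beta[g]=[w(I\oplus0)w^{-1}]-[I\oplus0],\qquad
  w=R_\phi^{-1}(g^{-1}\oplus I)R_\phi\,(g\oplus I).
\]
Note that $w$ runs from the identity to $g\oplus g^{-1}$. By (B) and Bott
periodicity \cite[Theorems 8.2.2 and 9.2.1]{Bla}, $\beta$ is an
isomorphism in both cases.

\begin{proposition}\label{prop:susp}
For all $p\ge0$ we have $\nu_{p+1}\circ\beta=\nu_p$. Consequently
$\nu_p=\nu_0\circ\beta^{-p}$ is an isomorphism from $K_p(J_p)$ onto $\Z$.
\end{proposition}

\begin{proof}
\emph{The case $p=2k$.} For $g=z_ez_{e_0}^{-1}$, the form $g^{-1}dg$ is
conjugate by $z_{e_0}$ to
\[
  (e-e_0)\frac{dz}{z}+\vartheta,\qquad \vartheta=(z-1)z_e^{-1}de .
\]
From $de\,e=(I-e)\,de$ we get $\vartheta^2=(z-2+z^{-1})(de)^2$. Hence
\[
  \tr(g^{-1}dg)^{p+1}=(p+1)(z-2+z^{-1})^k\,\frac{dz}{z}\wedge
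  \tr\bigl((e-e_0)(de)^p\bigr).
\]
The integral of $(z-2+z^{-1})^k\,dz/z$ is $2\pi i(-1)^k\binom{2k}{k}$,
and
\[
  C_{p+1}\,(p+1)\,2\pi i\,(-1)^k\binom{2k}{k}=\frac{-1}{(2\pi i)^k\,k!}
\]
is the constant in \eqref{eq:nu}.

\emph{The case $p=2k+1$.} Put
\[
  \Gamma=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad
  X=\begin{pmatrix}0&g^{-1}\\g&0\end{pmatrix},\quad
  H=\cos(2\phi)\,\Gamma+\sin(2\phi)\,X .
\]
The involution belonging to the idempotent $w(I\oplus0)w^{-1}$ is
$F=R_\phi^{-1}HR_\phi$. The involutions $\Gamma$ and $X$ anticommute with
each other and with $dX$. With $Y=R_{\pi/2}$ we find
\[
  R_\phi\,(F\,\partial_\phi F)\,R_\phi^{-1}=2\Gamma X+Y-HYH .
\]
Exactly one factor of $(dF)^{p+1}$ must contribute $d\phi$, and the $p+1$
possibilities have equal traces. Therefore
\[
  \tr\bigl(F(dF)^{p+1}\bigr)=2(p+1)\sin^p(2\phi)\,d\phi\wedge
  \tr\bigl((\Gamma X+Y)(dX)^p\bigr).
\]
The term containing the constant matrix $Y$ integrates to zero over
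$\R^p$, by Stokes' theorem. Since $(XdX)^2=-(dX)^2$ and
$XdX=g^{-1}dg\oplus(-dg\,g^{-1})$, the other term is
\[
  \tr\bigl(\Gamma X(dX)^p\bigr)=2(-1)^k\tr(g^{-1}dg)^p .
\]
Finally $\int_0^{\pi/2}2\sin^p(2\phi)\,d\phi=2^p(k!)^2/p!$, and
\[
  C_{p+1}\,(p+1)\,\frac{2^p(k!)^2}{p!}\,2(-1)^k=C_p .\qedhere
\]
\end{proof}

\subsection{Smoothing perturbations}

Following \cite{LMP}, we represent $K_p(\CL^0_p,\csym^0_p)$ by admissible
paths of order zero, modulo homotopy and direct sum with paths of regular
elements. Addition is direct sum. The assignments
\[
  [g]\mapsto[I,g],\qquad [e]-[f]\mapsto[f,e]
\]
respect the defining relations and give an additive map
\[
  \kappa_p:K_p(J_p)\longrightarrow K_p(\CL^0_p,\csym^0_p).
\]
We shall prove, rather than assume, that this excision map is bijective.

\begin{lemma}\label{lem:pair}
Let $x,y$ be regular with $\sigma(x)=\sigma(y)$. There is a class
$\xi\in K_p(J_p)$ such that
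\[
  \eta(x)-\eta(y)=\nu_p(\xi)\in\Z .
\]
If the order is zero, $[y,x]$ represents $\kappa_p(\xi)$. For odd $p$,
every regular $y$ and every invertible $g\in I+J_p$ satisfy
\begin{equation}\label{eq:mult}
  \eta(gy)=\eta(yg)=\eta(y)+\eta(g).
\end{equation}
\end{lemma}

\begin{proof}
Let $p$ be odd. The path $g_t=R_t(g\oplus I)R_t^{-1}$, $0\le t\le\pi/2$,
joins $g\oplus I$ to $I\oplus g$ within $I+J_p$. The paths
$g_t(y\oplus I)$ and $(y\oplus I)g_t$ thus have constant symbol and
smooth inverse, whatever the order of $y$. By Lemma \ref{lem:var}, $\eta$
is constant along them, which is \eqref{eq:mult}. Now take $g=xy^{-1}$
and $\xi=[g]$. In order zero, the segments $[y\oplus I,g_t(y\oplus I)]$
deform $[y,x]\oplus[I,I]$ into $[y,y]\oplus[I,g]$.

Let $p$ be even. The involution
\[
  U=\begin{pmatrix}y&I-y\\I-y&y\end{pmatrix}
\]
conjugates $y\oplus(I-y)$ to $I\oplus0$. It is joined to the identity by
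the invertibles $U_t=\frac12(I+U)+\frac12e^{i\pi t}(I-U)$, $0\le t\le1$.
The idempotents
\[
  e_t=U_t\cdot\bigl(x\oplus(I-y)\bigr),\qquad
  f_t=U_t\cdot\bigl(y\oplus(I-y)\bigr)
\]
have equal symbols, and $f_1=I\oplus0$. So $\xi=[e_1]-[f_1]$ lies in
$K_0(J_p)$, and Lemma \ref{lem:var} gives $\nu_p(\xi)=\eta(x)-\eta(y)$.
The segments $[f_t,e_t]$ provide the required homotopy.

In both cases $\nu_p(\xi)\in\Z$ by Proposition \ref{prop:susp}.
\end{proof}

\subsection{Integrality, homotopy invariance and additivity}

For a piecewise smooth admissible path $x$ with a piecewise smooth
regular lift $y$, the jump formula reads
\begin{equation}\label{eq:two}
  \DF_p(x)=\bigl(\eta(x_1)-\eta(y_1)\bigr)-\bigl(\eta(x_0)-\eta(y_0)\bigr).
\end{equation}
The right side makes sense for continuous $x$ and $y$. It is independent
of $y$, because for a second lift $y'$ the function
$\eta(y_s)-\eta(y'_s)$ is continuous and integer valued. In view of Lemma
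\ref{lem:lift}, formula \eqref{eq:two} therefore extends $\DF_p$ to all
admissible paths.

\begin{theorem}\label{thm:int}
The divisor flow is integer valued and homotopy invariant. It vanishes on
paths of regular elements, and is additive under concatenation and direct
sum. If $p$ is odd and $x,x'$ are admissible paths of any orders
$m,m'\in\Z$, then
\[
  \DF_p\bigl((x_sx'_s)_{0\le s\le1}\bigr)=\DF_p(x)+\DF_p(x').
\]
\end{theorem}

\begin{proof}
Both brackets in \eqref{eq:two} are integers by Lemma \ref{lem:pair}.
Along a homotopy, Lemma \ref{lem:lift} locally provides a continuous
family of lifts. Hence $\DF_p$ varies continuously, and so is constant.
The assertions of the second sentence are immediate from \eqref{eq:two}.

For the product formula choose regular lifts $y,y'$ with $y_0=x_0$ and
$y'_0=x'_0$. Write $x_1=gy_1$ and $x'_1=y'_1g'$ with $g,g'\in I+J_p$. By
\eqref{eq:mult}, $\DF_p(x)=\eta(g)$ and $\DF_p(x')=\eta(g')$. Since $yy'$
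is a regular lift of $xx'$, two more applications of \eqref{eq:mult} give
\[
  \DF_p(xx')=\eta(gy_1y'_1g')-\eta(y_1y'_1)=\eta(g)+\eta(g').\qedhere
\]
\end{proof}

\subsection{The Bott isomorphism}

\begin{theorem}\label{thm:bott}
For every $p\ge1$, both maps in
\[
  K_p(J_p)\xrightarrow{\ \kappa_p\ }K_p(\CL^0_p,\csym^0_p)
  \xrightarrow{\ \DF_p\ }\Z
\]
are isomorphisms. Their composite is the Bott isomorphism
$\nu_0\circ\beta^{-p}$, and
\[
  \DF_{p+1}\circ\,\kappa_{p+1}\circ\beta=\DF_p\circ\,\kappa_p .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:int}, $\DF_p$ is well defined and additive on
classes. A segment $[y,x]$ has constant symbol, so its divisor flow is
$\eta(x)-\eta(y)$. Thus $\DF_p\circ\,\kappa_p=\nu_p$. By Proposition
\ref{prop:susp}, it only remains to show that $\kappa_p$ is onto.

Let $x$ be admissible of order zero, and take $G$ from Lemma
\ref{lem:lift}. The homotopy $G_{ts}^{-1}\cdot x_s$, $0\le t\le1$,
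deforms $x$ into a path with constant symbol. That path is linearly
homotopic to the segment joining its endpoints, whose class lies in the
range of $\kappa_p$ by Lemma \ref{lem:pair}.
\end{proof}

\begin{remark}
The theorem includes compatibility with suspension in cyclic cohomology.
On $J_p$ the second component of \eqref{eq:char} vanishes, and the first
is the character of the cycle given by $J_p$-valued forms and
$\int_{\R^p}\tr$. By Fubini's theorem, the cycle for $p+1$ is the product
of the cycle for $p$ with the de Rham cycle of $\cS(\R)$. Forming this
product is the suspension $\#$ of \cite{ENN}, up to conventions of sign
and normalization. So Proposition \ref{prop:susp} is the identity
$\langle\#\varphi,\beta\xi\rangle=\langle\varphi,\xi\rangle$ for these
cocycles and the normalized pairing.
\end{remark}

\section{Divisor flow and spectral flow}\label{sec:sf}

This section uses only the jump formula \eqref{eq:jump}, and no
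$K$-theory.

\subsection{Clifford suspension}

Let $p=2k+1$ or $p=2k$, with $p\ge1$. Let $c_1,\dots,c_p$ be
skew-adjoint matrices of size $2^k$ with $c_jc_l+c_lc_j=-2\delta_{jl}$,
and put $c(\mu)=\sum_j\mu_jc_j$. For odd $p$ we require
$i^{k+1}c_1\cdots c_p=I$ and fix a sign $\epsilon=\pm1$. For even $p$ we
put $\gamma=i^kc_1\cdots c_p$ and $\epsilon=1$. For a self-adjoint
operator or a real number $T$, define
\[
  S(T,\mu)=\begin{cases}
    T+\epsilon\,c(\mu), & p\text{ odd},\\[2pt]
    \frac12\Bigl(I-(T^2+|\mu|^2)^{-1/2}\,\gamma\bigl(T+c(\mu)\bigr)\Bigr),
      & p\text{ even}.
  \end{cases}
\]
Whenever $T^2+|\mu|^2$ is invertible, $S(T,\mu)$ is invertible in the
first case and idempotent in the second.

The even case requires a standard fact on square roots, even for its
formulation. Let $D$ be a first order self-adjoint elliptic differential
operator, and suppose that $L=D^2+|\mu|^2+R$, with $R\in J_p$, is positive
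and invertible for all $\mu$. Then $L^{-1/2}$ lies in $\CL^{-1}_p$ and
depends smoothly on auxiliary parameters. Its symbol is independent of
$R$, and is denoted by $\sigma(D^2+|\mu|^2)^{-1/2}$. This is
\textsc{Seeley}'s construction \cite{See}. In the formula
$L^{-1/2}=\pi^{-1}\int_\R(L+\tau^2)^{-1}d\tau$, replace the integrand by
a parametrix $Q\in\CL^{-2}_{p+1}$ of $D^2+|\mu|^2+\tau^2$. The error
$(L+\tau^2)^{-1}\bigl(I-(L+\tau^2)Q\bigr)$ is $O(\tau^{-2})$ in $J_p$,
and termwise integration of the symbol shows that
$\int Q\,d\tau\in\CL^{-1}_p$.

Now let $(D_s)_{0\le s\le1}$ be a smooth path of such differential
operators, with $D_0$ and $D_1$ invertible. Choose $0=s_0<\dots<s_r=1$
and $a_j>0$ such that $\pm a_j\notin\spec D_s$ for $s_{j-1}\le s\le s_j$.
Let $N(a,s)$ be the number of eigenvalues of $D_s$ in $[0,a]$, counted
with multiplicity. The spectral flow is, by definition \cite{Phi,BLP},
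\begin{equation}\label{eq:sf}
  \SF\bigl((D_s)\bigr)=\sum_{j=1}^r
  \bigl(N(a_j,s_j)-N(a_j,s_{j-1})\bigr).
\end{equation}

\begin{theorem}\label{thm:sf}
\textup{(1)} For odd $p$, the path $x_s=D_s\pm c(\mu)$ is admissible in
$\CL^1_p$, and $\DF_p(x)=\pm\SF\bigl((D_s)\bigr)$.

\textup{(2)} For even $p$, there is a smooth admissible path $x$ with
endpoints $S(D_0,\cdot)$ and $S(D_1,\cdot)$, and with symbols
\[
  \sigma(x_s)=\tfrac12\Bigl(I-\sigma(D_s^2+|\mu|^2)^{-1/2}\,
  \sigma\bigl(\gamma(D_s+c(\mu))\bigr)\Bigr).
\]
Every such path satisfies $\DF_p(x)=\SF\bigl((D_s)\bigr)$.
\end{theorem}

\subsection{A single eigenvalue}

Regard $S(\lambda,\mu)$ as a matrix function on $\R^{p+1}\setminus\{0\}$.
Let $\Omega=\tr\Theta(S)$ be the associated $p$-form, with $d$ acting on
all $p+1$ variables. If $\ell:\R^p\to\R$ is smooth and $\ell(0)\ne0$,
let $\Omega_\ell$ be the pullback of $\Omega$ under
$\mu\mapsto(\ell(\mu),\mu)$.

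\begin{lemma}\label{lem:model}
If two such functions $\ell_0,\ell_1$ agree outside a compact set, then
\[
  \int_{\R^p}(\Omega_{\ell_1}-\Omega_{\ell_0})
  =\epsilon\,\bigl(\one_{\ell_1(0)>0}-\one_{\ell_0(0)>0}\bigr).
\]
\end{lemma}

\begin{proof}
The form $\Omega$ is closed. Indeed $\tr\omega^{p+1}=0$ for odd $p$ by
the trace property, and $\tr(dF)^{p+1}=0$ for even $p$ because
$(dF)^{p+1}$ anticommutes with $F$.

It is also rotation invariant. For $u=\exp(\phi c_j/2)$, a rotation in
the $(\lambda,\mu_j)$-plane replaces $S$ by $uSu$ if $p$ is odd, and by
$u^{-1}Su$ if $p$ is even. Both substitutions preserve $\Omega$, and
these rotations generate $SO(p+1)$.

On the tangent space of the unit sphere $S^p$ at $(1,0)$ we have
$\omega=\epsilon\sum c_j\,d\mu_j$ for odd $p$. For even $p$ we have
$F=-\gamma$ and $dF=-\sum\gamma c_j\,d\mu_j$. The coefficient of
$d\mu_1\wedge\dots\wedge d\mu_p$ in $\Omega$ is therefore
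\[
  \epsilon\,C_p\,p!\,2^k\,i^{-k-1}=\frac{\epsilon\,k!}{2\pi^{k+1}},
  \qquad\text{respectively}\qquad
  -C_p\,p!\,2^k\,i^k=\frac{p!}{2^{p+1}\pi^k\,k!}.
\]
In both cases this is $\epsilon/\operatorname{vol}(S^p)$, so
$\int_{S^p}\Omega=\epsilon$.

Let $B$ be a ball about $0$ whose interior contains the support of
$\ell_1-\ell_0$. Consider the map
\[
  [0,1]\times B\longrightarrow\R^{p+1},\qquad
  (t,\mu)\longmapsto\bigl((1-t)\ell_0(\mu)+t\ell_1(\mu),\,\mu\bigr).
\]
The pullback of $\Omega$ vanishes on $[0,1]\times\partial B$, where the
map does not depend on $t$. The map hits the origin only if $\ell_0(0)$
and $\ell_1(0)$ have opposite signs. It then does so exactly once, with
Jacobian $\ell_1(0)-\ell_0(0)$. The claim follows from Stokes' theorem.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \textup{\ref{thm:sf}}]
Keep the partition and the numbers $a_j$ of \eqref{eq:sf}. For
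$s_{j-1}\le s\le s_j$, let $\Pi^j_s$ be the spectral projection of $D_s$
for $[-a_j,a_j]$. It is a smoothing operator of finite rank, and it
depends smoothly on $s$ by the Riesz integral formula. Choose a real
function $h\in C_c^\infty(\R^p)$ with $h(0)=1$, and put
\[
  y^j_s(\mu)=S\bigl(D_s-2a_jh(\mu)\Pi^j_s,\ \mu\bigr).
\]
The operator $(D_s-2a_jh(\mu)\Pi^j_s)^2+|\mu|^2$ is invertible. This is
clear for $\mu\ne0$, and for $\mu=0$ the eigenvalues in $[-a_j,a_j]$ have
been moved below $-a_j$. Since $h\Pi^j_s\in J_p$, we see that $y^j$ is a
smooth path of regular elements with the symbols prescribed in the
theorem.

For odd $p$, the path $x$ is admissible, because $D_s\pm c(\mu)$ is a
differential operator which is elliptic with parameter and is invertible
for $s=0,1$. For even $p$, each $y^j$ extends to a neighbourhood of its
interval, and $S(D_s,\cdot)$ is defined for $s$ near $0$ and $1$. Gluing
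these paths by a partition of unity in $s$ proves the existence statement
in (2).

Now let $x$ be any path as in the theorem. Put $a_0=a_{r+1}=0$, so that
the formula for $y^j$ also gives $y^0_0=x_0$ and $y^{r+1}_1=x_1$. Both
$y^j_{s_j}$ and $y^{j+1}_{s_j}$ are block diagonal in an eigenbasis of
$D_{s_j}$. The block of $y^j_{s_j}$ for an eigenvalue $\lambda$ is
$S(\ell(\mu),\mu)$, where
\[
  \ell=\lambda-2a_j\,\one_{|\lambda|\le a_j}\,h ,
\]
and $\ell(0)>0$ exactly when $\lambda>a_j$. The two operators differ only
in finitely many blocks and on a compact set of parameters. Hence
$\Theta(y^{j+1}_{s_j})-\Theta(y^j_{s_j})$ has coefficients in $J_p$, and
its regularized trace is an ordinary integral. Lemma \ref{lem:model}
gives
\begin{align*}
  \eta(y^{j+1}_{s_j})-\eta(y^j_{s_j})
  &=\epsilon\sum_{\lambda}
    \bigl(\one_{\lambda>a_{j+1}}-\one_{\lambda>a_j}\bigr)\\
  &=\epsilon\,\bigl(N(a_j,s_j)-N(a_{j+1},s_j)\bigr).
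\end{align*}
Sum over $0\le j\le r$ and use $N(0,0)=N(0,1)=0$. The left side gives
$\DF_p(x)$ by \eqref{eq:jump}, and the right side gives
$\epsilon\,\SF\bigl((D_s)\bigr)$ by \eqref{eq:sf}.
\end{proof}

\end{document}
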